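\documentclass[a4paper,10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheoremstyle{slanted}{}{}{\slshape}{}{\bfseries}{.}{.5em}{}
\newtheoremstyle{claimstyle}{}{}{}{}{\scshape}{.}{.5em}{}

\swapnumbers
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{ques}[dfn]{Question}
\theoremstyle{slanted}
\newtheorem{tm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\swapnumbers
\theoremstyle{claimstyle}
\newtheorem{clm}{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Ddd}{\mathscr D}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\sats}{\models}
\newcommand{\rest}{\!\upharpoonright\!}
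\newcommand{\OR}{\mathrm{OR}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Coll}{\mathrm{Col}}
\newcommand{\Lp}{\mathrm{Lp}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\lh}{\mathrm{lh}}

\title{Collapse grounds and ordinal definable reals of $M_n(x)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Assume there are infinitely many Woodin cardinals. Let $n<\om$, let $\delta$ be the least Woodin cardinal of $M_{n+1}$, and let $x$ be a real.

Suppose $M_{n+1}|\delta^{+M_{n+1}}$ is countable in $M_n(x)$, as it is when $x\geq_T M_{n+1}^\#$. We show that $M_n(x)$ is then obtained from an iterate of $M_{n+1}$ by collapsing its least Woodin cardinal. So the reals of $\HOD^{M_n(x)}$ are exactly those of $M_{n+1}$, which was previously known under this hypothesis only for even $n$. On the other hand, for every uncountable regular cardinal $\kappa<\delta$ of $M_{n+1}$, there is a model $M_n(x)\supseteq M_{n+1}$ in which $\kappa=\om_1$ and some ordinal definable real lies outside $M_{n+1}$. This answers three questions of Schlutzenberg and Watson.

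For even $n$, we also determine exactly which initial segments of $M_{n+1}$ it suffices to make countable.
\end{abstract}

\section{Introduction}

We take for granted the theory of mice and iteration trees as in \cite{outline}, and that of the models $M_n$ as in \cite{pwim}; in particular, $M_0(x)=L[x]$. We work in $\ZFC$ and assume throughout that there are infinitely many Woodin cardinals. This serves only to provide the relevant mice, their iterability, and projective determinacy.

For a Turing cone of reals $x$, the reals of $\HOD^{L[x]}$ are those of $M_1$, which form the set $Q_3$ of \cite{qtheory}; see \cite[Proposition 2.41]{cabal_intro}. More generally, for each $n<\om$, there is a cone of $x$ such that
\begin{equation}\label{eqn:main}
 \RR\cap\HOD^{M_n(x)}=\RR\cap M_{n+1};
\end{equation}
see \cite[\S2]{SW}. The usual proof goes through Turing determinacy, and does not tell us where the cone begins.

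\begin{dfn}
A real $z$ is an \emph{$n$-base} iff (\ref{eqn:main}) holds for all $x\geq_T z$. A set is \emph{countable in} a model $W$ iff it belongs to $\HC^W$.
\end{dfn}

From now on fix $n<\om$, write $M=M_{n+1}$ and $M^\#=M_{n+1}^\#$, and let $\delta$ be the least Woodin cardinal of $M$. For an iterate $N$ of $M$, let $\delta^N$ be the image of $\delta$.

Schlutzenberg and Watson \cite{SW} recently proved that if $n$ is even and $M|\delta^{+M}$ is countable in $M_n(x)$, then (\ref{eqn:main}) holds. Their proof depends on a projective correctness calculation which is not available for odd $n$. They also constructed, for each $n$, a real $x$ such that $M\sub M_n(x)$ and (\ref{eqn:main}) fails; in their example the two models have the same $\om_1$. In \cite[\S4]{SW} they single out three questions as the main ones remaining:
\begin{enumerate}[label=(Q\arabic*)]
\item Is $M_2^\#$ a $1$-base?
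\item Does every real of $\HOD^{M_1(M_2^\#)}$ belong to $M_2$?
\item Can $\HOD^{L[x]}$ have a real outside $M_1$ when $M_1\sub L[x]$ and $\om_1^{M_1}<\om_1^{L[x]}$?
\end{enumerate}
We show that the answer to each is ``yes'', and prove the corresponding results for all $n$. The first two are answered by:

\begin{tm}\label{tm:base}
Let $x$ be a real such that $M|\delta^{+M}$ is countable in $M_n(x)$. Then $\RR\cap\HOD^{M_n(x)}=\RR\cap M$. In particular, $M_{n+1}^\#$ is an $n$-base, for every $n<\om$.
\end{tm}

This comes from a description of $M_n(x)$ itself, which also fixes its whole first order theory:

\begin{tm}\label{tm:collapse}
Let $x$ be a real such that $M|\delta^{+M}$ is countable in $M_n(x)$. Then there are a non-dropping iterate $N$ of $M$ and an $(N,\Coll(\om,\delta^N))$-generic $g$ such that
\[ M_n(x)=N[g]. \]
Hence for each sentence $\varphi$ in the language of set theory, $M_n(x)\sats\varphi$ iff $M\sats$``$\Coll(\om,\delta)$ forces $\varphi$''.
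\end{tm}

Question (Q3) is answered by the next theorem, with $n=0$, $\kappa=\om_2^{M_1}$ and $c\notin M_1$. In fact no amount of collapsing bounded below $\delta$ ensures (\ref{eqn:main}):

\begin{tm}\label{tm:coding}
Let $\kappa<\delta$ be an uncountable regular cardinal of $M$. Let $G$ be $(M,\Coll(\om,{<\kappa}))$-generic and $c\in\RR\cap M[G]$. Then there is a real $x$ such that:
\begin{enumerate}[label=--]
\item $M_n(x)$ is a generic extension of $M[G]$,
\item $\om_1^{M_n(x)}=\kappa$, and
\item $c\in\HOD^{M_n(x)}$.
\end{enumerate}
\end{tm}

There is a gap between $\delta$ and $\delta^{+M}$ in these results, which we can close when $n$ is even, and also for small generic extensions of $M$. Here a poset of $M$ is \emph{small} iff its size is below the least measurable of $M$ above $\delta$ (below $\om_1^V$, if $n=0$).

\begin{tm}\label{tm:delta}
Let $x$ be a real such that $M|\delta$ is countable in $M_n(x)$. Suppose that either $n$ is even, or $x$ is in an extension of $M$ via a small poset. Then $\RR\cap\HOD^{M_n(x)}=\RR\cap M$.
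\end{tm}

\begin{cor}\label{cor:exact}
Let $\gamma$ be a countably infinite ordinal. If $n$ is even, then every real coding $M|\gamma$ is an $n$-base iff $\gamma\geq\delta$. If $n$ is odd, then this property holds when $\gamma\geq\delta^{+M}$ and fails when $\gamma<\delta$.
\end{cor}

Two boundary cases are not decided here; they are stated at the end of \S\ref{sec:delta}.

The method comes from Schlutzenberg's analysis of the local mantles of $L[x]$ in \cite{local_mantles}, which builds on Woodin's analysis of $\HOD^{L[x,G]}$. There, the iterates of $M_1$ of bounded size play two roles. They supply grounds of $L[x]$ via forcings of a restricted kind, so that facts about $L[x]$ can be carried back to $M_1$ along iteration maps. And although the individual iterates need not be definable, their common limit is. We use the first idea for Theorems \ref{tm:base}, \ref{tm:collapse} and \ref{tm:delta}, and the second for Theorem \ref{tm:coding}.

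The main tool for Theorem \ref{tm:collapse} is Neeman's genericity iteration \cite{neeman_optimal}, and the deduction from it is short. For $n=0$, the conclusion is shown to hold on a cone in \cite[\S4]{local_mantles}, and a Neeman iteration is formed inside $L[x]$ in \cite[\S8]{local_mantles}, where it is observed that $L[x]$ is generic over the resulting model. What makes the argument independent of parity is that $M_n(x)$ need not know the branch through Neeman's tree: either a Q-structure identifies the branch, or the tree already determines the iterate.

In Theorem \ref{tm:coding}, the final step of coding into a real uses the methods of Jensen and Solovay \cite{JS}, as adapted to $M_n$ in \cite[\S3]{SW}. The new point is that an ordinal definable iterate lets $\HOD$ see which sets of $M$ remain stationary, anywhere below $\delta$.

\section{Background: Mice over sets and genericity iterations}\label{sec:background}

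Apart from minor adaptations, the material in this section is standard. Equations between proper class models refer to their universes.

Let $a,b$ range over self-wellordered transitive sets which are countable in $V$. We regard bounded sets of ordinals, premice and finite tuples of these as such sets, in the usual manner. Let $\Lp(a)$ be the stack of all sound, iterable, $n$-small $a$-premice which project to $a$. This is an initial segment of $M_n(a)$, and contains all subsets of $a$ and all reals in that model. Let $\mu(b)$ be the least measurable of $M_n(b)$ above $b$ if $n>0$, and $\om_1^V$ if $n=0$. A set in $M_n(b)$ is \emph{small} iff it has hereditary size ${<\mu(b)}$ there. The power set in $M_n(b)$ of a small poset is countable in $V$, so all generics we need exist in $V$.

\begin{fact}\label{fact:Mn}
We have:
\begin{enumerate}
\item\label{item:closure} If $a\in M_n(b)$ is small, then $\Lp(a)\in M_n(b)$. Moreover, the restriction of $\Lp$ to any small set belongs to $M_n(b)$.
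\item\label{item:base_change} If $a\in M_n(b)$ is small, then $M_n(a,b)=M_n(b)$.
\item\label{item:small_forcing} If $y$ is a bounded subset of $\mu(b)$ in an extension of $M_n(b)$ via a small poset, then $M_n(b)[y]=M_n(b,y)$.
\item\label{item:iterate} If $N$ is a non-dropping iterate of $M$ via a countable tree based on $M|\delta$ (possibly $N=M$), then $N=M_n(N|\delta^N)$ and $\RR\cap N=\RR\cap M$.
\end{enumerate}
\end{fact}

Part \ref{item:closure} is seen with the backgrounded construction over $a$ in $M_n(b)$. The equations of models follow by reorganizing the extender sequence above a cutpoint and comparing. See \cite{pwim}, \cite{MSW} and \cite[\S3]{SW}.

For $N$ as in part \ref{item:iterate}, let $\BB^N\sub N|\delta^N$ be the $\om$-generator extender algebra of $N$ at $\delta^N$. It is definable over $N|\delta^N$.

\begin{fact}[Woodin; see {\cite[\S7]{outline}}]\label{fact:ea}
In $N$, $\BB^N$ is a complete Boolean algebra with the $\delta^N$-cc. For every real $y$, there is $N$ as above such that $y$ is $(N,\BB^N)$-generic.
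\end{fact}

\begin{rem}\label{rem:generics}
By the chain condition, every maximal antichain of $\BB^N$ in $N$ belongs to $N|\delta^N$. So if $N|\delta^N$ is countable in a transitive model $U\sats\ZFC$, then $U$ has $(N,\BB^N)$-generics through every non-zero condition.
\end{rem}

An iteration tree of length $\om$ is \emph{nice} iff each of its extenders has length equal to its strength, this ordinal is inaccessible in the model from which the extender is taken, and the strengths increase.

\begin{fact}[Neeman \cite{neeman_optimal}, {\cite[\S7]{neeman_handbook}}]\label{fact:neeman}
Let $P$ be a countable transitive model of $\ZFC$, let $\eta$ be Woodin in $P$, and let $x$ be a real. Then there is a nice tree $\Tt$ on $P$ of length $\om$, based on $V_\eta^P$, such that for every cofinal branch $b$ with $M^\Tt_b$ wellfounded, $x$ belongs to a generic extension of $M^\Tt_b$ via $\Coll(\om,i^\Tt_b(\eta))$.
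\end{fact}

\begin{rem}\label{rem:correct}
We will apply this with $\eta=\delta$ and $V_{\delta+1}^P=V_{\delta+1}^M$. Then $\Tt$ can be read as a tree on any of $M|\delta$, $M$ and $M^\#$, with the same extenders. These are equivalent to total extenders on the respective sequences, by \cite{defE}. There is a cofinal branch $b$ whose model, computed from $M^\#$, is iterable. For embed $M^\#$ into the first level of a backgrounded construction which is not $(n+1)$-small, lift $\Tt$ as in \cite[\S12]{fsit}, and take a realizable branch as in \cite{iteration_trees}. We call such a branch \emph{correct}, and count the model it yields from $M$ among the iterates of $M$; Fact \ref{fact:Mn}(\ref{item:iterate}) applies to it. The only other property of $\Tt$ we use is the Zipper Lemma of \cite{iteration_trees}. Neither property requires normality.
\end{rem}

Let $\Sigma$ be the iteration strategy of $M$, and also the strategy it induces on $0$-maximal trees on initial segments of $M$. For such trees, \emph{correct} means chosen by $\Sigma$.

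\begin{lem}\label{lem:short}
Let $W=M_n(x)$. Let $P=M|\gamma$, where either $\gamma=\delta$ or $\gamma<\delta$ is a successor cardinal of $M$. Suppose $P\in W$ and $P$ has size ${\leq\om_1}$ in $W$. Let $\Tt\in W$ be a tree on $P$ of limit length ${\leq\om_3^W}$, which is either $0$-maximal and via $\Sigma$, or nice of length $\om$. Let $b$ be a correct branch, and suppose that $b$ drops or $\delta(\Tt)<\OR(M^\Tt_b)$. Then $b\in W$, and $b$ is computed in $W$ uniformly from $\Tt$.
\end{lem}
\begin{proof}
Since $P$ has no Woodin cardinal, the Q-structure $Q=Q(b,\Tt)$ exists. It is $(n+1)$-small, and $\delta(\Tt)$ is Woodin in each of its levels above $\delta(\Tt)$. So $\delta(\Tt)$ is a strong cutpoint of $Q$, and $Q$ is $n$-small above $\delta(\Tt)$. As an $M(\Tt)$-premouse, $Q$ is sound, iterable and projects to $M(\Tt)$. Therefore $Q$ is the first level of $\Lp(M(\Tt))$ which is a Q-structure for $\delta(\Tt)$. By Fact \ref{fact:Mn}(\ref{item:closure}), $W$ computes $Q$ uniformly from $\Tt$.

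By the Zipper Lemma, $b$ is the only cofinal branch which yields the Q-structure $Q$. This is a $\Sigma^1_1$ condition in codes for $\Tt$ and $Q$. So $b$ belongs to every extension of $W$ in which these are countable, and is defined there by that condition. Hence $b\in W$, and it is defined in $W$ via the forcing relation of the collapse.
\end{proof}

\section{Ordinal definable iterates}\label{sec:od}

We need only a simple form of the common limit from \cite{local_mantles}. The premice in question will be iterable inside $M_n(x)$, so we can use simultaneous comparison in place of a directed system, and the resulting maps belong to $M_n(x)$.

\begin{lem}\label{lem:od}
Let $W=M_n(x)$ and let $\gamma<\delta$ be a successor cardinal of $M$. Suppose that $P=M|\gamma$ belongs to $W$ and has size ${\leq\om_1}$ there. Then there are a premouse $R\in\HOD^W$ and a $\Sigma_1$-elementary $\pi:P\to R$ with $\pi\in W$.
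\end{lem}
\begin{proof}\setcounter{clm}{0}
Work in $W$ and let $\theta=\om_3$. Say that a passive premouse of size ${\leq\om_1}$ is \emph{good} iff it has exactly one $(0,\theta+1)$-iteration strategy. By $\mathrm{GCH}$, there are fewer than $\theta$ good premice.

\begin{clm}
$P$ is good.
\end{clm}
\begin{proof}
$P$ has a largest cardinal, whereas $\delta(\Tt)$ is a limit of cardinals of $M^\Tt_b$. So if $b$ does not drop then $\delta(\Tt)<\OR(M^\Tt_b)$. Thus Lemma \ref{lem:short} applies at all limit stages, and the restriction of $\Sigma$ is a $(0,\theta+1)$-strategy in $W$.

Now let $\Tt$ be a limit length tree via two such strategies. If $\lh(\Tt)=\theta$, then $\Tt$ has at most one cofinal branch, as $\theta$ is regular and uncountable. Suppose $\lh(\Tt)<\theta$. As in Lemma \ref{lem:short}, both chosen branches have Q-structures, with $\delta(\Tt)$ a strong cutpoint. These have size ${<\theta}$ and are $(\theta+1)$-iterable above $\delta(\Tt)$. So they are equal by comparison, and the branches are equal by the Zipper Lemma.
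\end{proof}

Given a non-empty set $\Ddd$ of good premice, form their simultaneous comparison $\langle\Tt_S\rangle_{S\in\Ddd}$, with padded trees via the unique strategies. That is, at each stage take the least index at which two of the current models, both at least that tall, disagree. Each model with an extender at that index uses it.

\begin{clm}\label{clm:comparison}
The comparison terminates in fewer than $\theta$ stages, with last models linearly ordered by $\trianglelefteq$. For some $S\in\Ddd$, the main branch of $\Tt_S$ does not drop.
\end{clm}
\begin{proof}
This is the usual comparison argument. Suppose the trees reach length $\theta+1$, and let $\Ddd'$ be the set of $S$ such that $\Tt_S$ uses $\theta$ many extenders. As $|\Ddd|<\theta$, eventually only the trees for $S\in\Ddd'$ have models tall enough to take part in a disagreement. Reflection, with a hull of size ${<\theta}$ which includes $\Ddd$, gives a later stage $\alpha$ on all their main branches such that the next extenders used along these branches are pairwise compatible. By the initial segment condition they are equal. But then they were all used at the same stage, and there was no disagreement at that stage, a contradiction.

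Now suppose that all main branches drop. Then the last models are unsound, and hence all equal. The extenders used at the last drops on the main branches are all derived from the same core embedding, so are pairwise compatible. This gives the same contradiction.
\end{proof}

Let $\Ddd_0$ be the set of all good premice. Given $\Ddd_\xi\neq\emptyset$, let $\Ddd_{\xi+1}$ be the set of those $S\in\Ddd_\xi$ whose main branch drops in the comparison of $\Ddd_\xi$. Take intersections at limits. By Claim \ref{clm:comparison}, the sequence strictly decreases until it is empty. So there is $\xi$ with $P\in\Ddd_\xi\setminus\Ddd_{\xi+1}$.

Let $R$ be the last model of $\Tt_P$ in the comparison of $\Ddd_\xi$, and $\pi:P\to R$ the iteration map. That comparison is definable from $\xi$, and $R$ is its unique last model of height $\OR^R$. So $R$ is ordinal definable. As $R$ has a definable wellorder, $R\in\HOD$.
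\end{proof}

Taking $\gamma=\om_1^M$, and noting that $\pi$ fixes reals, we recover the known easy half of (\ref{eqn:main}):

\begin{cor}\label{cor:easy}
If $M|\om_1^M\in M_n(x)$ then $\RR\cap M\sub\HOD^{M_n(x)}$.
\end{cor}

\section{$M_n(x)$ as a collapse extension}\label{sec:collapse}

\begin{proof}[Proof of Theorem \ref{tm:collapse}]\setcounter{clm}{0}
Write $W=M_n(x)$. We cannot assume that $M\sub W$, so we first pass to a set model. Let $\alpha$ be least such that
\[ P=L_\alpha(M|\delta^{+M}) \]
models $\ZFC$, where the extender sequence of $M|\delta^{+M}$ is included in the base. Such an $\alpha$ exists, as reals have sharps. Since $M|\delta^{+M}$ is countable in $W$, taking a hull in $W$ shows that $P$ is countable in $W$. We also have $P\in M$ and $V_{\delta+1}^P=V_{\delta+1}^M$. In particular, $\delta$ is Woodin in $P$.

Apply Fact \ref{fact:neeman} \emph{inside} $W$ to $P,\delta,x$, producing a tree $\Tt\in\HC^W$. The conclusion of that fact says that every cofinal branch either has an illfounded model, or admits a generic which absorbs $x$. This is a $\Pi^1_2$ statement about a real coding $(P,\Tt,x)$. So by Shoenfield absoluteness it holds in $V$, and applies to branches outside $W$.

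Working in $V$, let $b$ be a correct branch, as in Remark \ref{rem:correct}. Let $N$ be its model when $\Tt$ is read as a tree on $M$, and $i:M\to N$ the iteration map.

\begin{clm}\label{clm:absorb}
There is an $(N,\Coll(\om,\delta^N))$-generic $h$ with $x\in N[h]$.
\end{clm}
\begin{proof}
Let $P_b$ be the model of $b$ when $\Tt$ is read as a tree on $P$. It embeds into $i(P)$, so is wellfounded. Hence $x\in P_b[h]$ for some $h$ which is generic over $P_b$ for the collapse of the image of $\delta$.

Functions from a smaller ordinal into $V_{\delta+1}$ are coded within $V_{\delta+1}$. So by induction along $\Tt$, corresponding models of the two trees have the same image of $V_{\delta+1}$, and the iteration maps agree on it. Thus $\delta^N$ is also the image of $\delta$ in $P_b$, and $V_{\delta^N+1}^{P_b}=V_{\delta^N+1}^N$. Therefore $h$ is $N$-generic, and a nice name for $x$ belongs to $N$.
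\end{proof}

\begin{clm}\label{clm:countable}
$N|\delta^N$ is countable in $W$.
\end{clm}
\begin{proof}
We have $\delta(\Tt)\leq\delta^N$ and $M(\Tt)=N|\delta(\Tt)$. Since $\Tt\in\HC^W$, also $M(\Tt)\in\HC^W$. So if $\delta(\Tt)=\delta^N$, we are done, whether or not $b\in W$.

Suppose $\delta(\Tt)<\delta^N$. Read as a tree on $M|\delta$, $\Tt$ yields the model $N|\delta^N$ along $b$. So $b\in W$, by Lemma \ref{lem:short}. Then $N|\delta^N$ is the direct limit of a system which is countable in $W$.
\end{proof}

By Claim \ref{clm:absorb} and Fact \ref{fact:Mn}(\ref{item:small_forcing},\ref{item:iterate}), and then by Claim \ref{clm:countable} and Fact \ref{fact:Mn}(\ref{item:base_change}),
\[ N[x]=M_n(N|\delta^N,x)=M_n(x)=W. \]
Now $N\sub N[x]\sub N[h]$. So $W$ is a generic extension of $N$ via a complete subalgebra $\mathbb A$ of the completion of $\Coll(\om,\delta^N)$; see \cite[Lemma 15.43]{jech}. The projections to $\mathbb A$ of the collapse conditions form a dense subset of $\mathbb A$, of size ${\leq\delta^N}$ in $N$. By Claim \ref{clm:countable}, some condition $a$ in the generic filter forces that $\delta^N$ is countable. So by \cite[Lemma 26.7]{jech}, $\mathbb A\rest a$ is isomorphic in $N$ to the completion of $\Coll(\om,\delta^N)$. This gives $g$ with $W=N[g]$.

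The assertion about sentences follows from the homogeneity of the collapse and the elementarity of $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:base}]
Let $M_n(x)=N[g]$ be as in Theorem \ref{tm:collapse}. By homogeneity, $\HOD^{N[g]}\sub N$, and we have $\RR\cap N=\RR\cap M$. The reverse inclusion is Corollary \ref{cor:easy}. Finally, if $x\geq_T M^\#$ then $M^\#$ is countable in $M_n(x)$, and hence so is its initial segment $M|\delta^{+M}$.
\end{proof}

\begin{rem}
By Theorem \ref{tm:collapse}, a sentence which is true in $M_n(x)$ for a cone of $x$ is true in $M_n(x)$ for every $x\geq_T M_{n+1}^\#$. For example, Woodin's theorem that $\om_2^{L[x]}$ is Woodin in $\HOD^{L[x]}$ holds for $x=M_1^\#$.
\end{rem}

\section{New ordinal definable reals with $\om_1$ below $\delta$}\label{sec:coding}

\begin{proof}[Proof of Theorem \ref{tm:coding}]\setcounter{clm}{0}
We may assume $\emptyset\neq c\sub\om$. In $M$, fix a sequence $\langle S_k\rangle_{k<\om}$ of pairwise disjoint stationary subsets of $\kappa$, consisting of ordinals of cofinality $\om$. We will arrange that in the final model, $S_k$ is stationary iff $k\in c$.

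In $M[G]$ we have $\kappa=\om_1$ and $\mathrm{CH}$, and each $S_k$ is stationary, by the $\kappa$-cc. Force over $M[G]$, with countable closed conditions, to add a club
\[ C\sub\bigcup_{k\in c}S_k. \]
This adds no reals and preserves the stationarity of $S_k$ for $k\in c$; see \cite{BHK}. Next force with $\Coll(\kappa,\delta)$, which is $\sigma$-closed. Let $W_0$ be the resulting model. So $W_0$ satisfies $\mathrm{CH}$ and ``$\kappa=\om_1=|\delta|$'', and $S_k$ is stationary in $W_0$ iff $k\in c$.

The forcing so far is small, and its generic is coded by some $Y\sub\delta$. In $W_0$, let $X\sub\kappa$ code $(M|\delta,Y)$. By Fact \ref{fact:Mn},
\[ W_0=M_n(M|\delta,Y)=M_n(X). \]

We now code $X$ into a real. Let $\PP$ be the following reshaping forcing, ordered by extension. A condition is a function $p:\alpha\to2$ in $W_0$, with $\alpha<\kappa$, such that for every $\xi\leq\alpha$,
\[ \xi\text{ is countable in }M_n(X\cap\xi,p\rest\xi). \]
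(Here $\xi$ is part of the base.) By Fact \ref{fact:Mn}(\ref{item:closure}), $\PP\in W_0$, and an ordinal which is countable in one of these models is countable in those for larger $\xi$. It follows that:
\begin{enumerate}[label=($*$)]
\item If $p\in\PP$ has length $\zeta$ and $\zeta+\om\leq\beta<\kappa$, then every extension of $p$ in $W_0$ of length $\beta+1$, whose values on $[\zeta,\zeta+\om)$ code a wellorder of type $\beta$, is a condition.
\end{enumerate}

The distributivity of this kind of forcing is proved in \cite[\S3]{SW}. We also need it to preserve stationary sets, for which we adapt the known argument for smaller inner models (cf.\ \cite{schindler}).

\begin{clm}\label{clm:reshaping}
In $W_0$, $\PP$ is $\sigma$-distributive and preserves stationary subsets of $\kappa$.
\end{clm}
\begin{proof}
Work in $W_0$, regarded as an $X$-premouse. Let $p\in\PP$, let $\vec D=\langle D_k\rangle_{k<\om}$ be a sequence of dense open sets, let $\dot E$ be a nice name for a club in $\kappa$, and let $S\sub\kappa$ be stationary. We find $q\leq p$ in $\bigcap_kD_k$ which forces that $\dot E$ meets $S$.

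Let $H=W_0|\kappa^+$ and $z=(\PP,p,\vec D,\dot E)$, so $z\in H$. For $\beta<\kappa$ let $Z_\beta=\Hull^H(\beta\cup\{z\})$, and let
\[ F=\{\beta<\kappa\mid Z_\beta\cap\kappa=\beta\}. \]
This is a club of limit ordinals. Fix $\alpha\in S$ which is a limit point of $F$. The transitive collapse $\bar H$ of $Z_\alpha$ is a stack of sound, iterable, $n$-small $(X\cap\alpha)$-premice which project to $\alpha$. So $\bar H\trianglelefteq\Lp(X\cap\alpha)$. We can compute $F\cap\alpha$ by taking the corresponding hulls in $\bar H$. Hence
\begin{equation}\label{eqn:F}
 F\cap\alpha\in M_n(X\cap\alpha).
\end{equation}

Fix a strictly increasing sequence $\langle\alpha_k\rangle_{k<\om}$ in $F$, cofinal in $\alpha$. Let $\alpha_k'$ be the least element of $F$ above $\alpha_k$, so $\alpha_k'\leq\alpha_{k+1}$. We build a descending sequence of conditions $p_k\in Z_{\alpha_k}$, of successor lengths $\zeta_k$, starting with $p_0\leq p$.

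Given $p_k$, note that $\zeta_k+\om<\alpha_k$, and work within $Z_{\alpha_k'}$. First use ($*$) to extend $p_k$ by a code for $\alpha_k$ on $[\zeta_k,\zeta_k+\om)$, by $0$'s on $[\zeta_k+\om,\alpha_k)$, and by a $1$ at $\alpha_k$. Then extend further to a condition $p_{k+1}\in D_k$, of successor length, which forces some particular ordinal above $\alpha_k$ into $\dot E$. This ordinal and $\zeta_{k+1}$ are both below $\alpha_k'$.

Let $q=\bigcup_kp_k$, so $q$ has length $\alpha$. There is no limit ordinal in $[\zeta_k,\zeta_k+\om)$, and no element of $F$ in $(\alpha_k,\zeta_{k+1})$. Therefore
\[ \{\beta\in F\cap[\zeta_0,\alpha)\mid q(\beta)=1\}=\{\alpha_k\mid k<\om\}. \]
So by (\ref{eqn:F}) and Fact \ref{fact:Mn}(\ref{item:closure}), $\alpha$ has cofinality $\om$ in $M_n(X\cap\alpha,q)$. Every smaller ordinal is countable in that model, and hence so is $\alpha$. Thus $q$ is a condition. It belongs to each $D_k$ and forces ``$\alpha\in\dot E$'', as desired.
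\end{proof}

Let $f:\kappa\to2$ be $(W_0,\PP)$-generic and $W_1=W_0[f]$. For $\om\leq\alpha<\kappa$, let $r_\alpha\in{}^\om2$ be the first real in the order of construction of $\Lp(X\cap\alpha,f\rest\alpha)$ which codes a wellorder of type $\alpha$. These reals are distinct, and the sequence of them is in $W_1$. For $j<2$, let $A_{\alpha,j}$ be the set of finite initial segments of $\langle j\rangle^\frown r_\alpha$. These sets are pairwise almost disjoint. Force over $W_1$ with the almost disjoint coding of \cite{JS}, to add $y\sub{}^{<\om}2$ such that for $\om\leq\alpha<\kappa$,
\[ y\cap A_{\alpha,0}\text{ is finite}\iff\alpha\in X, \]
\[ y\cap A_{\alpha,1}\text{ is finite}\iff f(\alpha)=1. \]
Let $x$ be a real coding $(y,X\cap\om,f\rest\om)$ and let $W=W_1[x]$. The last forcing is ccc. So by Claim \ref{clm:reshaping}, $\om_1^W=\kappa$ and
\begin{equation}\label{eqn:pattern}
 c=\{k<\om\mid S_k\text{ is stationary in }W\}.
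\end{equation}

\begin{clm}
$W=M_n(x)$.
\end{clm}
\begin{proof}
Let $\kappa'=\min(\kappa,\om_1^{M_n(x)})$. From $(X\cap\alpha,f\rest\alpha)$, the operator $\Lp$ gives $r_\alpha$, and then $y$ gives the next bits of $X$ and $f$. By Fact \ref{fact:Mn}(\ref{item:closure}), this recursion can be carried out in $M_n(x)$ through length $\kappa'$. So $(X\cap\kappa',f\rest\kappa')\in M_n(x)$.

If $\kappa'<\kappa$ then $\kappa'$ is countable in $\Lp(X\cap\kappa',f\rest\kappa')$, and hence in $M_n(x)$, contrary to its definition. So $\kappa'=\kappa$, and $(X,f)$ is a small set of $M_n(x)$. By Fact \ref{fact:Mn}(\ref{item:base_change},\ref{item:small_forcing}),
\[ W=M_n(X)[f][x]=M_n(X,f,x)=M_n(x).\qedhere \]
\end{proof}

We have no definition of $\langle S_k\rangle_{k<\om}$ in $W$, but its image under a suitable iteration will do just as well:

\begin{clm}
$c\in\HOD^W$.
\end{clm}
\begin{proof}
Let $P=M|\kappa^{+M}$. We have $\kappa^{+M}<\delta$, and $P\in W$ has size $\om_1$ in $W$. So let $\pi:P\to R$ be given by Lemma \ref{lem:od}. Put
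\[ \kappa^*=\sup\pi``\kappa\quad\text{and}\quad S_k^*=\pi(S_k)\cap\kappa^*. \]
Since $\langle S_k\rangle_{k<\om}\in P$, we get $\langle\pi(S_k)\rangle_{k<\om}\in R$. Therefore $\langle S^*_k\rangle_{k<\om}\in\HOD^W$.

Work in $W$. Each $\alpha\in C$ has cofinality $\om$ in $P$, so $\pi(\alpha)=\sup\pi``\alpha$. It follows that $\pi\rest C$ is a continuous order isomorphism from $C$ onto a club subset of $\kappa^*$. For $\alpha\in C$ we have $\alpha\in S_k$ iff $\pi(\alpha)\in S_k^*$. Hence $S_k$ is stationary in $\kappa$ iff $S_k^*$ is stationary in $\kappa^*$. So by (\ref{eqn:pattern}),
\[ c=\{k<\om\mid S_k^*\text{ is stationary in }\kappa^*\}, \]
which is ordinal definable.
\end{proof}

This completes the proof of the theorem.
\end{proof}

\section{Making only $\delta$ countable}\label{sec:delta}

Suppose $M|\delta$ is countable in $M_n(x)$, but $\delta^{+M}=\om_1^{M_n(x)}$. Then $M_n(x)$ cannot enumerate the dense sets used in \S\ref{sec:collapse}. By Remark \ref{rem:generics}, however, it still has generics for the extender algebra. We use this in both cases of Theorem \ref{tm:delta}. For the first case we need the following, which is established in the proof of \cite[Theorem 2.1]{SW}.

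\begin{fact}[Schlutzenberg, Watson]\label{fact:SW}
Let $n$ be even. There is a $\Pi^1_{n+2}$ formula $\Psi(u,p)$ such that whenever $p$ is a real which enumerates $\RR\cap M$:
\begin{enumerate}[label=--]
\item $\Psi(u,p)$ holds for some real $u$, and
\item if $\Psi(u,p)$ holds and $u\in M_n(x)$, then $\RR\cap\HOD^{M_n(x)}\sub M$.
\end{enumerate}
\end{fact}

The formula says that for all $v\geq_T u$, every real which is ordinal definable in a countable level of $M_n(v)$ modelling a certain fragment of $\ZFC$ is listed by $p$. We also use Woodin's theorem that when $n$ is even, $M_n(y)$ is $\Sigma^1_{n+2}$-correct for every real $y$; see \cite{pwim}, \cite{MSW}.

\begin{proof}[Proof of Theorem \ref{tm:delta}]
Let $W=M_n(x)$. By Corollary \ref{cor:easy}, we only need to see that $\RR\cap\HOD^W\sub M$.

Suppose first that $n$ is even. Let $p$ enumerate $\RR\cap M$ and let $u$ satisfy $\Psi(u,p)$. Let $N$ be an iterate of $M$ such that $(u,p)$ is $(N,\BB^N)$-generic. By Fact \ref{fact:Mn}, each $\Coll(\om,\delta^N)$-extension of $N[u,p]$ has the form $M_n(y)$ for a real $y$, and so satisfies $\Psi(u,p)$. Also $\RR\cap N=\RR\cap M$. So by elementarity, some non-zero condition of $\BB^M$ forces over $M$ that:
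\begin{quote}
the generic real is a pair $(u',p')$, where $p'$ enumerates the reals of the ground model, and $\Coll(\om,\delta)$ forces $\Psi(u',p')$.
\end{quote}
By Remark \ref{rem:generics}, there is $(u',p')\in W$ which is generic over $M$ through this condition. A $\Coll(\om,\delta)$-extension of $M[u',p']$ is again of the form $M_n(y)$, so is $\Sigma^1_{n+2}$-correct. Therefore $\Psi(u',p')$ is true, and Fact \ref{fact:SW} gives the conclusion.

Now let $n$ be arbitrary, and suppose $x$ is in an extension of $M$ via a small poset. By Fact \ref{fact:Mn}, $M[x]=M_n(M|\delta,x)=W$. We may assume that $x$ computes a code for $M|\delta$. Suppose that $W$ has an ordinal definable real outside $M$. Then in $M$ there are a small complete Boolean algebra $\QQ$ and a name $\dot x$ for a real such that $\QQ$ forces:
\begin{quote}
$\dot x$ computes a code for $M|\delta$, the extension is generated by $\dot x$ over the ground model, and it has an ordinal definable real outside the ground model.
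\end{quote}
Let $z$ be a real coding $M^\#$. Let $i:M\to N$ be an iteration such that $z$ is $(N,\BB^N)$-generic. Write $\BB=\BB^N$ and $\QQ'=i(\QQ)$.

We claim that in $N$, for densely many $r\in\BB$, there is a complete embedding of $\BB\rest r$ into $\QQ'$. For let $0\neq s\in\BB$. As $\QQ'$ makes $N|\delta^N$ countable, Remark \ref{rem:generics} gives a $\QQ'$-name $\tau$ for an $N$-generic ultrafilter on $\BB$ which contains $s$. The map
\[ t\mapsto\|\check t\in\tau\|_{\QQ'} \]
is a complete homomorphism from $\BB$ to $\QQ'$, which sends $s$ to $1$. Let $r$ be the complement of the supremum of its kernel. Then $0\neq r\leq s$, and the map restricts to a complete embedding of $\BB\rest r$.

So the generic filter determined by $z$ contains such an $r$. Forcing with the quotient, we get an $(N,\QQ')$-generic $H$ with $z\in N[H]$. Let $x'=i(\dot x)_H$. By elementarity and Fact \ref{fact:Mn},
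\[ N[H]=N[x']=M_n(N|\delta^N,x')=M_n(x'), \]
and this model has an ordinal definable real outside $N$, hence outside $M$. But it contains $z$, so $M|\delta^{+M}$ is countable in it. This contradicts Theorem \ref{tm:base}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
The positive assertions follow from Theorems \ref{tm:base} and \ref{tm:delta}. Let $\gamma<\delta$ and $\kappa=\gamma^{+M}$. Let $G$ be $(M,\Coll(\om,{<\kappa}))$-generic, and choose reals $z,c\in M[G]$ such that $z$ codes $M|\gamma$ and $c\notin M$. Let $x$ be given by Theorem \ref{tm:coding}. Then $M_n(x\oplus z)=M_n(x)$ has $c$ in its $\HOD$. So $z$ is not an $n$-base.
\end{proof}

Consider the small generic extensions of $M$ which have the form $M_n(x)$. Their $\om_1$ is an uncountable regular cardinal of $M$. We have seen that (\ref{eqn:main}) holds whenever this cardinal is above $\delta$, and can fail for each value below $\delta$. We have not decided the remaining value, where Lemma \ref{lem:od} supplies no stationary sets with which to code:

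\begin{ques}
Suppose $M\sub M_n(x)$ and $\om_1^{M_n(x)}=\delta$. Must (\ref{eqn:main}) hold?
\end{ques}

For odd $n$, there is also the case left out of Corollary \ref{cor:exact}. By Theorems \ref{tm:base} and \ref{tm:delta}, a counterexample would have $\om_1^{M_n(x)}=\delta^{+M}$, with $x$ in no small generic extension of $M$.

\begin{ques}
Let $n$ be odd. Is every real coding $M|\delta$ an $n$-base?
\end{ques}

\end{document}
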